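\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\EN{\hfill\rule{2mm}{3mm}\medskip}
\newcommand{\pa}{\partial}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}

\begin{center}
{\Large\bf Integrability of the Nambu-Poisson flows\\[2mm] of the $W_{1+\infty}$ 3-algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $W_{1+\infty}$ 3-algebra assigns a (2+1)-dimensional evolution equation to each pair $(H_m,H_n)$, $m<n$, of KP Hamiltonians. Chen, Wang, Wang, Wu and Zhao conjectured that every pair with $m+n$ odd degenerates to the dispersionless KdV hierarchy. We prove this conjecture and give the coefficient in closed form. We then decide the integrability of these equations, and of all their linear combinations, in every weight. A combination has a nontrivial quasi-local symmetry if and only if it involves only pairs with $m=0$ or only pairs with $m+n\le3$. We also determine the pairs whose KdV reduction is integrable when the dispersion is kept. As an application, we classify the integrable equations generated by the Lax triples of the KP hierarchy.
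\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Many soliton equations are Hamiltonian with respect to an infinite-dimensional Lie algebra. The Virasoro algebra governs the Korteweg-de Vries (KdV) equation \cite{Gervais}, and the $W_{1+\infty}$ algebra provides the first Poisson bracket of the Kadomtsev-Petviashvili (KP) hierarchy \cite{Yu,Yamagishi}.

In Nambu mechanics \cite{Nambu,Takhtajan} the bracket has three arguments, and a flow is generated by two Hamiltonians. The models of multiple M2-branes \cite{BL,Gustavsson} prompted the construction of ternary versions of the Virasoro-Witt and $w_\infty$ algebras \cite{CFZ,CKJ}. The classical $w_\infty$ 3-algebra was linked to the dispersionless KdV hierarchy in \cite{Chen2012}.

Chen, Wang, Wang, Wu and Zhao \cite{CW} introduced the $W_{1+\infty}$ 3-algebra, later extended to an $n$-algebra in \cite{Zhang}. They studied the Nambu-Poisson (N-P) equations
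\begin{equation}\label{NP}
v_t=K_{mn}:=\{v,H_m,H_n\},\qquad 0\le m<n,
\end{equation}
where the $H_n$ are the KP Hamiltonians and $v$ is the first KP field. Their theorem states that (\ref{NP}) closes to a (2+1)-dimensional equation for $v$. The pairs $(0,n)$ give the KP hierarchy. The pair $(1,2)$ gives the KP equation once more, whereas $(1,3)$, $(1,4)$ and $(2,3)$ fail the Painlev\'e test. From the cases with $m+n\le7$ they conjectured that every pair with $m+n$ odd degenerates to a dispersionless KdV equation. This amounts to the nonvanishing of certain constants $\alpha_{mn}$. Wang, Yu, Yang and Chen \cite{Triple} proposed a related family of equations, built from Lax triples, and again found both integrable and non-integrable members in low weights (see also the review \cite{GM}). To our knowledge, the conjecture has remained open, and integrability in either family has been tested only one equation at a time.

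In this paper we treat all weights at once. We prove the conjecture by showing that
$$
\alpha_{2i,2j+1}=-\alpha_{2j+1,2i}=(6i+1)\frac{(2i-1)!!\,(2j+1)!!}{i!\,j!}.
$$
Our main result, Theorem 2, lists all linear combinations of the equations (\ref{NP}) that possess a nontrivial quasi-local symmetry. It shows in particular that $(1,2)$ is the only integrable pair with $m\ge1$.

We use the symbolic method of Gel'fand and Dikii, as developed by Sanders and Wang \cite{SW,MNW}, together with the quasi-local polynomials of Mikhailov and Yamilov \cite{MY,Wang}. The principle behind the classification is due to Zakharov and Schulman \cite{ZS1,ZS2}: on a resonance manifold, either the interaction vanishes or the dispersion law is degenerate. What makes it applicable here is an explicit formula for the lowest-order interaction of every N-P equation.

The plan is the following. Section 2 expresses $K_{mn}$ as a residue and introduces symbols. The conjecture is proved in section 3, and the classification in section 4. Section 5 deals with the dispersive KdV reductions and section 6 with the Lax triples. Section 7 contains some final remarks.

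%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$W_{1+\infty}$ 3-algebra and N-P equations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Residue formulas}

We work over $\mathbb C$. With $\pa=\pa_x$ and $\Tr=\int\Res\,dx$, put
$$
L=\pa+\sum_{i\ge0}v_i\pa^{-i-1},\quad v=v_0,\quad B_n=(L^n)_+,\quad M_n=(L^n)_-,\quad H_n=\frac{\Tr L^{n+1}}{n+1}.
$$
The gradient of a functional $F$ is the differential operator $dF=\sum_r\pa^r\circ\delta F/\delta v_r$. It is characterized by $\delta F=\Tr(\delta L\,dF)$, so $dH_n=B_n$.

In \cite{CW}, the bracket $\{v_r(x_1),v_s(x_2),v_h(x_3)\}$ of the $W_{1+\infty}$ 3-algebra is the alternating sum, over the six permutations of $(r,x_1),(s,x_2),(h,x_3)$, of
\begin{equation}\label{kernel}
\sum_{i=0}^r\sum_{j=0}^{r+s-i}(-1)^{i+j}\binom ri\binom{r+s-i}{j}v_{r+s+h-i-j}(x_1)\,
\pa_{x_1}^i\delta(x_1-x_2)\,\pa_{x_1}^j\delta(x_1-x_3).
\end{equation}
Integrate (\ref{kernel}) against $f_1(x_1)f_2(x_2)f_3(x_3)$. Two applications of $f\pa^r=\sum_i(-1)^i\binom ri\pa^{r-i}f^{(i)}$ show that the result is $\Tr(L\,\pa^hf_3\,\pa^sf_2\,\pa^rf_1)$. Therefore
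$$
\{F_1,F_2,F_3\}=-\Tr\big(L\,[dF_1,dF_2,dF_3]\big),
$$
where $[X,Y,Z]=[X,Y]Z+[Y,Z]X+[Z,X]Y$. Taking $F_1=\int fv\,dx$ and using the cyclicity of the trace, we get
\begin{equation}\label{K}
K_{mn}=\Res\big(B_nLB_m-B_mLB_n-[B_m,B_n]L-L[B_m,B_n]\big).
\end{equation}
This defines $K_{mn}=-K_{nm}$ for all $m,n\ge0$. The KP flows are $K_{0n}=\pa_x\rho_n$, where $\rho_n=\Res L^n$.

\head{Lemma 1} We have $K_{mn}=N_{mn}-N_{nm}$, where
\begin{equation}\label{N}
N_{mn}=\Res\big([B_n,L^{m+1}]+L[B_n,L^m]+[B_n,L^m]L\big).
\end{equation}

\head{Proof} From $B_n=L^n-M_n$ and $[B_n,L^k]=-[M_n,L^k]$ we obtain
\begin{align*}
[B_m,B_n]&=[B_m,L^n]-[B_n,L^m]+[M_m,M_n],\\
B_nLB_m-B_mLB_n&=[B_n,L^{m+1}]-[B_m,L^{n+1}]+(M_nLM_m-M_mLM_n).
\end{align*}
The last terms have orders at most $-3$ and $-2$, respectively. Hence they do not contribute to (\ref{K}). \EN

\subsection{Quasi-local polynomials and their symbols}

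Let $P$ be built from $v$ by linear combinations, products, $\pa_x^{\pm1}$ and $\pa_y$. Substitute
$$
v=e_1+\dots+e_d,\qquad e_l=c_l\exp(\xi_lx+2\eta_ly),\qquad k_l=(\xi_l,\eta_l),
$$
and let $\pa_x^{-1}$ act on exponentials by division. The coefficient of $e_1\cdots e_d$ is the {\em symbol} $P^{(d)}(k_1,\dots,k_d)$. Expressions with the same symbols are identified. For a set $I$ of indices we write $k_I=(\xi_I,\eta_I)=\sum_{l\in I}k_l$ and $\mu_I=\eta_I/\xi_I$.

Let $\Theta=\frac12\pa_x^{-1}\pa_y$. We denote by $\cA$ the smallest algebra, without unit, that contains $v$ and is closed under $\pa_x$ and $\Theta$. Its elements are called {\em quasi-local}. (In \cite{MY,Wang} the operator $\Theta^{-1}$ is admitted as well. We do not admit it.) The symbols of an element of $\cA$ are polynomials in the $\xi_l$ and $\mu_I$. We use three gradings of $\cA$:
\begin{itemize}
\item the {\em degree} is the number of factors $v$;
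\item the {\em level} is the number of operators $\pa_x$, with $\Theta$ not counted, so it is the homogeneity of the symbols under $k_l\to\epsilon k_l$;
\item the {\em weight} is given by $[v]=2$ and $[\pa_x]=[\Theta]=1$.
\end{itemize}

As in \cite{CW}, the fields $v_1,v_2,\dots$ are eliminated by means of $L_y=[B_2,L]$, that is,
\begin{equation}\label{rec}
2v_{i+1,x}=v_{i,y}-v_{i,xx}+2\sum_{j=1}^i(-1)^j\binom ij v_{i-j}\,\pa_x^jv .
\end{equation}
The resulting $v_i$ are quasi-local \cite{Wang}. Indeed, the residue of $(L^n)_y=[B_2,L^n]$ shows that the coefficient of $\pa^{-2}$ in $L^n$ is $(\Theta-\frac12\pa_x)\rho_n$. This coefficient is also $nv_n$ plus a differential polynomial in $v_0,\dots,v_{n-1}$, so $v_n\in\cA$ by induction. Thus $K_{mn}$ is an element of $\cA$ of weight $m+n+2$.

If $\pa$ is replaced by a variable $z$, the composition of operators becomes $PQ+P_zQ_x+\cdots$, where the omitted terms raise the level by at least two. We write $\cL$ and $\cB_n=(\cL^n)_+$ for the level zero parts of $L$ and $B_n$. We also write $\{P,Q\}=P_zQ_x-P_xQ_z$, and $\res$ for the coefficient of $z^{-1}$ at $z=\infty$.

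%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Degeneration to the dispersionless KdV hierarchy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\bar K_{mn}$ be the differential polynomial obtained from $K_{mn}$ by dropping the dependence on $y$, that is, by setting $\Theta=0$. The dispersionless limit $\pa_t\to\epsilon\pa_t$, $\pa_x\to\epsilon\pa_x$, $\epsilon\to0$ retains its level one part.

\head{Theorem 1} Let $s=m+n$. If $s$ is even, then $\bar K_{mn}=0$. If $s$ is odd, the dispersionless limit of $v_t=\bar K_{mn}$ is $v_t=\alpha_{mn}v^{(s-1)/2}v_x$, where
\begin{equation}\label{alpha}
\alpha_{2i,2j+1}=-\alpha_{2j+1,2i}=(6i+1)\frac{(2i-1)!!\,(2j+1)!!}{i!\,j!},\qquad (-1)!!=1 .
\end{equation}
In particular $\alpha_{mn}\neq0$, and the conjecture of \cite{CW} holds.

\head{Proof} After the reduction $[B_2,L]=0$, hence $[B_2,M_2]=0$. If $M_2$ were nonzero, its leading coefficient would be annihilated by $\pa_x$. This is impossible for a nonzero differential polynomial without constant term. So $L^2=\pa^2+2v$. By the uniqueness of the monic square root, the formal adjoint of $L$ is $L^*=-L$.

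For even $n$ we have $B_n=L^n$, and so $N_{mn}=0$. Let $m$ and $n$ both be odd. Then $[B_n,L^{m+1}]$ is a differential operator and $L[B_n,L^m]+[B_n,L^m]L$ is self-adjoint. Since $\Res P^*=-\Res P$, again $N_{mn}=0$. By Lemma 1, $\bar K_{mn}=0$ for even $s$.

Now let $m=2i$ and $n=2j+1$. Then $N_{nm}=0$ and $[B_n,L^m]$ is self-adjoint, so
\begin{equation}\label{Kbar}
\bar K_{mn}=\Res[B_n,L^{m+1}]+2\Res\big([B_n,L^m]L\big).
\end{equation}
The operator $[B_n,L^2]=[L^2,M_n]$ is differential and of order at most zero, so it equals $2\pa_x\rho_n$. At level one this gives $\{\cB_n,\cL^k\}=k\cL^{k-2}\,\pa_x\res\cL^n$. The level one part of (\ref{Kbar}) is therefore
$$
(3m+1)\,(\res\cL^{m-1})\,\pa_x\res\cL^n .
$$
Finally $\cL=(z^2+2v)^{1/2}$, so $\res\cL^{2k-1}=\binom{k-1/2}{k}(2v)^k=\frac{(2k-1)!!}{k!}v^k$. Taking $k=i$ and $k=j+1$ yields (\ref{alpha}). \EN

Thus, after a rescaling of $t$, all $(s+1)/2$ pairs with $m+n=s$ give the same member of the dispersionless KdV hierarchy.

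\medskip
$\bullet$ For $s=3$ we get $(\alpha_{03},\alpha_{12})=(3,-7)$, and for $s=5$ we get $(\alpha_{05},\alpha_{14},\alpha_{23})=(\frac{15}2,-\frac{39}2,21)$. These values agree with the equations computed in \cite{CW}.

$\bullet$ For $s=7$ we get $(\alpha_{07},\alpha_{16},\alpha_{25},\alpha_{34})=(\frac{35}2,-\frac{95}2,\frac{105}2,-\frac{117}2)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integrable N-P equations in 2+1 dimensions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Linear and quadratic terms}

We label a finite linear combination of N-P equations by a skew-symmetric polynomial:
$$
K_\omega=\sum_{m<n}c_{mn}K_{mn},\qquad \omega(p,q)=\sum_{m<n}c_{mn}(p^nq^m-p^mq^n).
$$
Put $p=\mu+\xi/2$ and $q=\mu-\xi/2$. Then $\omega$ is a function of $k=(\xi,\eta)$, with $\mu=\eta/\xi$, and it is odd in $\xi$ for fixed $\mu$. Define polynomials $\phi$ and $\chi$ by
\begin{equation}\label{split}
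\omega=\xi\phi(\mu)+O(\xi^3),\qquad \omega=F(p)-F(q)+\chi(p,q),\qquad F'=\phi .
\end{equation}
The polynomial $\chi$ is divisible by $(p-q)^3$. It vanishes exactly when $K_\omega$ is a combination of KP flows. Below, $\phi[\,\cdot,\dots,\cdot\,]$ denotes a divided difference.

\head{Lemma 2} The linear symbol of $K_\omega$ is $\omega$. Its quadratic symbol is $a=\xi_{12}A$ plus terms of level at least two, where
\begin{equation}\label{A}
A=\phi[\mu_1,\mu_2,\mu_{12}]+\beta(\mu_1,\mu_2),\qquad
\beta(p,q)=\frac{\chi_p-\chi_q}{(p-q)^2}-\frac{3\chi_{pq}}{p-q}.
\end{equation}
If $\chi\ne0$, then $\beta$ is a nonzero polynomial.

\head{Proof} By (\ref{rec}), the linear symbol of $v_i$ is $q^i$. So for $v=e$ the linear part of $L_-$ is $e(\pa-q)^{-1}$. Only $L_-$ contributes to (\ref{K}), and $[\pa^m,\pa^n]=0$. Hence the linear symbol of $K_\omega$ is $\res\,\omega(z+\xi,z)/(z-q)=\omega(p,q)$.

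The level zero part of (\ref{K}) vanishes. Let $J_{mn}=\cB_m\cB_{n,z}-\cB_n\cB_{m,z}$. The level one part of $\Res(B_nLB_m-B_mLB_n)$ is
$$
-\res\big(\cL\{\cB_m,\cB_n\}+\cB_m\{\cL,\cB_n\}+\cB_n\{\cB_m,\cL\}\big)
=\pa_x\res(\cL J_{mn})+\res(\cL\{\cB_m,\cB_n\}),
$$
by integration by parts in $z$. So the level one part of $K_{mn}$ is
\begin{equation}\label{lev1}
\pa_x\res(\cL J_{mn})-\res(\cL\{\cB_m,\cB_n\}).
\end{equation}

For a polynomial $f$, the equation $L_y=[B_2,L]$ implies that $P=f(\cL)$ satisfies $(z-\Theta)P_x=v_xP_z$. Hence the coefficients of $e_1$ and of $e_1e_2$ in $P$ are
\begin{equation}\label{P}
\frac{f'(z)}{z-\mu_1}\qquad\text{and}\qquad
\frac1{z-\mu_{12}}\,\pa_z\frac{f'(z)(z-\mu_{12})}{(z-\mu_1)(z-\mu_2)} .
\end{equation}
Integrating by parts, we see that the residue of the second expression is $f'[\mu_1,\mu_2,\mu_{12}]$. Since $K_{F(p)-F(q)}=\pa_x\Res F(L)$, this accounts for the first term of $A$.

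By linearity it remains to treat $\omega=\chi$. By (\ref{P}), the coefficient of $e_1$ in $\cB_n$ is $n(z^{n-1}-\mu_1^{n-1})/(z-\mu_1)$. Put
$$
E(p,q)=\frac{\chi_p(p,q)-\chi_p(\mu_1,q)}{p-\mu_1}.
$$
The polynomial $\sum c_{mn}J_{mn}$ has degree zero part $\chi_p(z,z)=0$, and its coefficient of $e_1$ is $(E_p-E_q)(z,z)$. The polynomial $\sum c_{mn}\{\cB_m,\cB_n\}$ has no degree zero part either, and its coefficient of $e_1$ is $\xi_1E_q(z,z)$. The coefficient of $e_2$ in $\cL$ is $1/(z-\mu_2)$. Thus (\ref{lev1}) leads to the quadratic symbol
\begin{equation}\label{EE}
\big(\xi_{12}(E_p-E_q)-\xi_1E_q\big)(\mu_2,\mu_2)+(1\leftrightarrow2).
\end{equation}
All derivatives of $\chi$ of order at most two vanish on the diagonal, so
$$
E_p(\mu_2,\mu_2)=\frac{\chi_p(\mu_1,\mu_2)}{(\mu_1-\mu_2)^2},\qquad
E_q(\mu_2,\mu_2)=\frac{\chi_{pq}(\mu_1,\mu_2)}{\mu_1-\mu_2}.
$$
By the skew-symmetry of $\chi$, (\ref{EE}) equals $\xi_{12}\beta(\mu_1,\mu_2)$.

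If $\xi^gf(\mu)$, with $g\ge3$, is the lowest term of $\chi$ in $\xi$, then the lowest term of $\beta$ is $g(3g-1)\xi^{g-3}f(\mu)$. Hence $\beta\ne0$. \EN

\subsection{Classification}

A {\em symmetry} of $v_t=K$ is a sum $G=\sum_{d\ge1}G_d$, finite or infinite, with $G_d\in\cA$ of degree $d$, such that $G'[K]=K'[G]$. Here the prime is the Fr\'echet derivative. The linear combinations of $v_x$, $v_y$ and $K$ are the {\em trivial} symmetries.

\head{Theorem 2} The equation $v_t=\sum_{m<n}c_{mn}K_{mn}$ has a nontrivial symmetry if and only if one of the following holds:
\begin{itemize}
\item[(a)] $c_{mn}=0$ whenever $m\ge1$;
\item[(b)] $c_{mn}=0$ whenever $m+n\ge4$.
\end{itemize}
In these cases it has infinitely many linearly independent symmetries in $\cA$.

\head{Proof} {\em Sufficiency.} The KP flows $K_{0n}$ commute (see e.g. \cite{Wang}), which settles (a). For (b), formulas (\ref{K}) and (\ref{rec}) give $K_{01}=v_x$, $K_{02}=v_y$ and
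\begin{equation}\label{w3}
K_{03}=\tfrac14v_{xxx}+3\Theta^2v_x+3vv_x,\qquad K_{12}=-\tfrac14v_{xxx}+\Theta^2v_x-7vv_x .
\end{equation}
We may assume $(c_{03},c_{12})\neq(0,0)$. For $\gamma\in\mathbb C^3$, define $K_{0n}^\gamma$ by multiplying each term of $K_{0n}$ that has level $l$, degree $d$ and $j$ operators $\Theta$ by $\gamma_1^{l-1}\gamma_2^j\gamma_3^{d-1}$. For $\gamma_1\gamma_2\gamma_3\ne0$ this is a rescaling of the variables, so the $K_{0n}^\gamma$ commute. They are polynomial in $\gamma$, so they commute for every $\gamma$. By (\ref{w3}), $c_{03}K_{03}+c_{12}K_{12}=K_{03}^\gamma$ for some $\gamma$ with $(\gamma_1,\gamma_2)\ne(0,0)$. The $K_{0n}^\gamma$ with $n$ odd are then symmetries with nonzero linear parts and distinct weights.

\medskip
{\em The symmetry conditions.} Suppose that neither (a) nor (b) holds, so that $\chi\neq0$ and $s=\deg\omega\ge4$. Suppose also that $K=K_\omega$ has a nontrivial symmetry $G$. Write $\Omega$ and $b$ for the linear and quadratic symbols of $G$, and set
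$$
\Delta_df=f(k_1+\dots+k_d)-f(k_1)-\dots-f(k_d),\qquad \Gamma=\Delta_2\Omega/\Delta_2\omega .
$$
Since $\omega$ is not linear in $k$, we have $\Delta_d\omega\neq0$ for all $d\ge2$. The lowest term of a symmetry without linear part would satisfy $G^{(d)}\Delta_d\omega=0$. Hence a symmetry is determined by its linear symbol. In degrees two and three, the equation $G'[K]=K'[G]$ reads
\begin{align}
b\,\Delta_2\omega&=a\,\Delta_2\Omega,\label{S2}\\
G^{(3)}\Delta_3\omega&=K^{(3)}\Delta_3\Omega+\sum_{\rm cyc}a(k_{12},k_3)\,a(k_1,k_2)\big(\Gamma(k_{12},k_3)-\Gamma(k_1,k_2)\big).\label{S3}
\end{align}
Only these two relations will be used, so we discard all terms of degree greater than three.

The {\em leading term} of a polynomial in $\xi,\mu$ will mean its lowest term in $\xi$. Let $\xi^r\psi(\mu)$ be the leading term of $\Omega$. By subtracting trivial symmetries we can arrange the following:
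\begin{equation}\label{norm}
\xi^r\psi\ \text{ is not a linear combination of $\xi$, $\xi\mu$ and the leading term of $\omega$.}
\end{equation}
Put $\xi_1=\epsilon\tau$ and $\xi_2=\epsilon(1-\tau)$, so that $\mu_{12}=\tau\mu_1+(1-\tau)\mu_2$. All quadratic symbols then lie in $\mathbb C[\epsilon,\tau,\mu_1,\mu_2]$. We have $a=\epsilon A+O(\epsilon^2)$ and
$$
\Delta_2\Omega=\epsilon^r\Phi_{r,\psi}+O(\epsilon^{r+1}),\qquad
\Phi_{r,\psi}=\psi(\mu_{12})-\tau^r\psi(\mu_1)-(1-\tau)^r\psi(\mu_2).
$$
Moreover
\begin{align}
\Phi_{r,\psi}\big|_{\mu_1=\mu_2}&=\big(1-\tau^r-(1-\tau)^r\big)\psi(\mu_1)\ne0\qquad(r\neq1),\label{Phia}\\
\Phi_{1,\psi}&=-\tau(1-\tau)(\mu_1-\mu_2)^2\,\psi[\mu_1,\mu_2,\mu_{12}].\label{Phib}
\end{align}
In view of (\ref{norm}), $\Phi_{r,\psi}\ne0$ in all cases.

\medskip
$\bullet$ {\em Case 1: $\deg\phi\ge3$.}

By (\ref{A}), $\pa_\tau A=(\mu_1-\mu_2)\,\phi[\mu_1,\mu_2,\mu_{12},\mu_{12}]$. At $\mu_1=\mu_2$ the last factor equals $\phi'''(\mu_1)/6\neq0$. So $A$ is not divisible by $(\mu_1-\mu_2)^2$. The lowest order of (\ref{S2}) in $\epsilon$ is
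$$
b_0\,\Phi_{1,\phi}=A\,\Phi_{r,\psi},\qquad b_0\in\mathbb C[\tau,\mu_1,\mu_2].
$$
The left side is divisible by $(\mu_1-\mu_2)^2$, so (\ref{Phia}) forces $r=1$. Then (\ref{Phib}) gives
\begin{equation}\label{dd}
b_0\,\phi[\mu_1,\mu_2,\mu_{12}]=\big(\phi[\mu_1,\mu_2,\mu_{12}]+\beta(\mu_1,\mu_2)\big)\,\psi[\mu_1,\mu_2,\mu_{12}].
\end{equation}

Near a generic point $(u,w)\in\mathbb C^2$, the equation $\phi(\lambda)=u\lambda+w$ has three distinct simple roots $\lambda_1,\lambda_2,\lambda_3$, holomorphic in $(u,w)$. The roots $\lambda_1,\lambda_2$ determine $u$ and $w$, so they are local coordinates. By Lemma 2 we may therefore assume $\beta(\lambda_1,\lambda_2)\ne0$. Since $\phi[\lambda_1,\lambda_2,\lambda_3]=0$, (\ref{dd}) gives $\psi[\lambda_1,\lambda_2,\lambda_3]=0$. Hence there are holomorphic functions $U,W$ of $(u,w)$ with $\psi(\lambda_l)=U\lambda_l+W$ for $l=1,2,3$. Differentiation gives
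$$
(\phi'(\lambda_l)-u)\,d\lambda_l=\lambda_l\,du+dw,\qquad (\psi'(\lambda_l)-U)\,d\lambda_l=\lambda_l\,dU+dW .
$$
So the form $(\lambda\,dU+dW)\wedge(\lambda\,du+dw)$, which is quadratic in $\lambda$, has three roots and vanishes identically. This means $U_w=W_u=0$ and $U_u=W_w$. Thus $U=cu+c_1$ and $W=cw+c_0$ with constants $c,c_0,c_1$. It follows that $\psi(\mu)=c\phi(\mu)+c_1\mu+c_0$, contrary to (\ref{norm}).

\medskip
{\em Reduction of the remaining cases to homogeneous equations.} Let $\deg\phi\le2$, with $\phi=0$ allowed. As $s\ge4$, the top homogeneous part $\omega_s$ of $\omega$ is divisible by $\xi^3$. Modify $G$ by a trivial symmetry so that its highest weight is as small as possible. Its component of highest weight satisfies (\ref{S2}) and (\ref{S3}) for $K_{\omega_s}$. If the linear symbol of this component were a multiple of $\xi$, $\xi\mu$ or $\omega_s$, the component itself would be the corresponding multiple of $v_x$, $v_y$ or $K_{\omega_s}$. The highest weight could then be lowered, so this does not happen.

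We may therefore replace $K$ and $G$ by their highest components, and impose (\ref{norm}) again. Now $\omega$ and $\Omega$ are homogeneous in $(\xi,\mu)$, of degrees $s$ and $S$, say. After multiplication by constants, their leading terms are
$$
\xi^g\mu^j\quad(g\ge3\text{ odd})\qquad\text{and}\qquad \xi^r\mu^i,\qquad (r,i)\ne(g,j).
$$
By Lemma 2, $A=\beta(\mu_1,\mu_2)\neq0$. The right side of (\ref{S2}) has order exactly $r+1$ in $\epsilon$, and the left side has order at least $g$. Hence $r\ge2$.

\medskip
$\bullet$ {\em Case 2: $j\ge1$.}

We use the coordinates $(\xi_1,\mu_1)=(\xi,\mu)$ and $(\xi_{12},\mu_{12})=(\delta\xi,\lambda)$, and write $k=k_1$, $\kappa=k_{12}$. Then
$$
\xi_2=-(1-\delta)\xi,\qquad \mu_2=\frac{\mu-\delta\lambda}{1-\delta},
$$
so all quadratic symbols are holomorphic for $|\delta|<1$. Since $\omega$ is odd,
$$
\Delta_2\omega=\omega(\kappa)-\omega(k)+\omega(k-\kappa)=-\delta\xi^gR,
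$$
where $R$ is holomorphic and
$$
R|_{\delta=0}=\xi^{-g}\big(\xi\pa_\xi+(\lambda-\mu)\pa_\mu\big)\omega,\qquad
R|_{\delta=\xi=0}=\mu^{j-1}\big(g\mu+j(\lambda-\mu)\big).
$$
By the implicit function theorem, $R=0$ has a holomorphic solution $\lambda=\Lambda(\xi,\mu,\delta)$ on a polydisc around $(0,1,0)$, with $\Lambda(0,1,0)=1-g/j$. Let $\Sigma$ be its graph.

At the centre of $\Sigma$ we have $\pa_\delta\mu_2=g/j\ne0$. Hence $\mu_1,\mu_2$ are local coordinates on the slice $\xi=0$ of $\Sigma$. On that slice $a/\xi=\delta\beta(\mu_1,\mu_2)$, so $a$ does not vanish identically on $\Sigma$. By (\ref{S2}), $\Delta_2\Omega=0$ on $\Sigma$.

Since $r\ge2$, we have $\Omega(\kappa)=O(\delta^2)$. At order $\delta^0$ the relation $\Delta_2\Omega=0$ therefore says that $\Omega$ is odd. At order $\delta^1$ it says that $\Omega$, like $\omega$, is annihilated by the vector field
$$
X=\xi\pa_\xi+(\Lambda_0-\mu)\pa_\mu,\qquad \Lambda_0=\Lambda(\xi,\mu,0).
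$$
Thus $d\omega\wedge d\Omega=0$. Contraction with the Euler field gives $s\omega\,d\Omega=S\Omega\,d\omega$, whence $\Omega^s=\omega^S$. In particular $(r,i)$ is proportional to $(g,j)$, and so $r\neq g$.

Suppose first that $\Lambda_0\not\equiv0$. Fix $k$ with $\omega(k)\ne0$ and $\Lambda_0\neq0$, and let $\delta\to0$ on $\Sigma$. Then $\omega(\kappa)$ and $\Omega(\kappa)$ vanish to orders exactly $g$ and $r$ in $\delta$. On the other hand,
$$
\omega(\kappa)=\omega(k)-\omega(k-\kappa),\qquad \Omega(\kappa)=\Omega(k)-\Omega(k-\kappa),
$$
and near $k$ the function $\Omega$ is a branch of $\omega^{S/s}$, whose derivative with respect to $\omega$ is nonzero. So the two orders are equal, a contradiction.

Suppose next that $\Lambda_0\equiv0$. Then $X=\xi\pa_\xi-\mu\pa_\mu$, so $\omega=\eta^g$ and $\Omega=\eta^r$, with $r$ odd. Now $\Gamma$ is a symmetric function of $\eta_1,\eta_2$ only, and
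$$
\Gamma(\eta,-\eta)=\Gamma(0,\eta)=\frac rg\,\eta^{r-g},\qquad \Gamma(\eta_1+\eta_3,-\eta_1)=\Gamma(\eta_1,\eta_3).
$$
Restrict (\ref{S3}) to the hypersurface $\eta_1+\eta_2=0$, at whose generic points all symbols are regular. There $\Delta_3\omega=\Delta_3\Omega=0$, and two of the three cyclic terms vanish. What is left is
$$
a(k_{12},k_3)\,a(k_1,k_2)\,(\eta_3^{r-g}-\eta_1^{r-g})=0 .
$$
The variables $\mu_1,\mu_2,\mu_3$ are independent on the hypersurface, and $\mu_{12}=0$. So the lowest level gives $\beta(0,\mu_3)\beta(\mu_1,\mu_2)=0$. But $\chi=2^{-g}(p^2-q^2)^g$, and (\ref{A}) yields $\beta(0,q)=2^{1-g}g\,q^{2g-3}\ne0$. This is again a contradiction.

\medskip
$\bullet$ {\em Case 3: $j=0$.}

Here $\omega=\xi^s$ with $s\ge5$ odd, and $\beta=s(3s-1)(\mu_1-\mu_2)^{s-3}$. Put
$$
(\xi_1,\xi_2,\xi_3)=\epsilon\,(1+u,\,1-u,\,w-1),\qquad P_n(u)=(u+1)^n-(u-1)^n .
$$
For odd $n\ge3$ we have $\Delta_3\xi^n=\epsilon^n(P_n(w)-P_n(u))$ and
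$$
P_n(u)=2n\Big(u+\frac{n-2}{6u}+O(u^{-3})\Big)^{n-1}.
$$
The branches of the curve $P_n(w)=P_n(u)$ at $u=\infty$ are therefore
\begin{equation}\label{branch}
w=\zeta u+\frac{n-2}{6}\,(\zeta-\zeta^{-1})\,u^{-1}+O(u^{-3}),\qquad \zeta^{n-1}=1 .
\end{equation}
Choose a branch with $n=s$ and $\zeta\ne\pm1$. It defines a connected manifold $\Sigma$ on which $\Delta_3\omega=0$, with coordinates $\epsilon\neq0$, $u$ large, and $\mu_1,\mu_2,\mu_3$. No $\xi_I$ vanishes on $\Sigma$, and the ratios $\xi_l/\xi_{l'}$, $l\ne l'$, are nonconstant. Hence the functions $\Delta_2\omega(k_l,k_{l'})$ are generically nonzero on $\Sigma$. Because $\Delta_2f(k_{12},k_3)+\Delta_2f(k_1,k_2)=\Delta_3f$, relation (\ref{S3}) becomes
$$
T\,\Delta_3\Omega=0\ \text{ on }\Sigma,\qquad
T=K^{(3)}-\sum_{\rm cyc}\frac{a(k_{12},k_3)\,a(k_1,k_2)}{\Delta_2\omega(k_1,k_2)} .
$$

Fix a generic $u$. The coefficient of $\epsilon^{2-s}$ in $T$ is $\sum_{l=1}^3C_lQ_l^{s-3}$. Here the $C_l$ are nonzero constants,
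$$
Q_3=(\mu_1-\mu_2)\big(\xi_1(\mu_1-\mu_3)+\xi_2(\mu_2-\mu_3)\big)\big|_{\epsilon=1},
$$
and $Q_1,Q_2$ are obtained by cyclic permutation. One checks that $Q_1+Q_2+Q_3=0$. The ratio $Q_3/Q_1$ is nonconstant, since $Q_3\not\equiv0$ vanishes at $\mu_1=\mu_2$ and $Q_1$ does not. The binary form $C_1Y^{s-3}+C_2(Y+Z)^{s-3}+C_3Z^{s-3}$ is nonzero, because $s-3\ge2$. Hence $T\not\equiv0$, and so $\Delta_3\Omega=0$ on $\Sigma$.

The lowest order of this relation in $\epsilon$ is
$$
\xi_{123}^r\mu_{123}^i=\xi_1^r\mu_1^i+\xi_2^r\mu_2^i+\xi_3^r\mu_3^i\qquad\text{for all }\mu_1,\mu_2,\mu_3 .
$$
If $i\ge2$, only the left side contains mixed monomials in the $\mu_l$. If $i=1$, then $\xi_1^{r-1}=\xi_2^{r-1}$, which is impossible for $r\ge2$. So $i=0$. For even $r$ the relation reads $P_r(w)=(u+1)^r+(u-1)^r$, and the two sides grow at different rates. For odd $r$ it reads $P_r(w)=P_r(u)$, and the coefficient of $u^{-1}$ in (\ref{branch}) gives $r=s$. This contradicts $(r,i)\ne(g,j)$ and completes the proof. \EN

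Let us list some consequences.

\medskip
$\bullet$ A single pair $(H_m,H_n)$ gives an equation with a nontrivial symmetry if and only if $m=0$ or $(m,n)=(1,2)$.

$\bullet$ The second copy $K_{12}$ of the KP equation does not extend to a hierarchy made of N-P flows. Indeed, a combination $K_\omega$ with $\deg\omega\ge4$ that commutes with $K_{12}$ must satisfy (a). Then $K_\omega+K_{12}$ has the nontrivial symmetry $K_{12}$, although it satisfies neither (a) nor (b).

$\bullet$ For $m+n=4$ the equations are \cite{CW}
\begin{equation}\label{w4}
\begin{aligned}
2K_{04}&=\pa_x^{-2}v_{yyy}+v_{xxy}+4v_x\pa_x^{-1}v_y+8vv_y,\\
4K_{13}&=\pa_x^{-2}v_{yyy}-v_{xxy}-20v_x\pa_x^{-1}v_y-16vv_y .
\end{aligned}
\end{equation}
For $K_{13}$, Lemma 2 gives $A=2\mu_{12}-10(\mu_1+\mu_2)$, in agreement with (\ref{w4}). It was found in \cite{CW} that $K_{13}$ and $K_{04}-2K_{13}$ fail the Painlev\'e test. By Theorem 2, no combination of these two flows with $c_{13}\ne0$ has a nontrivial symmetry.

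%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{N-P equations and higher-order KdV equations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A non-integrable equation may have an integrable reduction, so $\bar K_{mn}$ needs a separate argument. In this section a symmetry is a differential polynomial in $v$ without constant term. It is trivial if it is a linear combination of $v_x$ and the equation itself.

We use the theorem of Sanders and Wang \cite{SW} (see also \cite[Theorem 9]{MNW}) in the case $[v]=2$. It states that if a nonlinear weight-homogeneous polynomial equation $v_t=\pa_x^sv+\cdots$, $s\ge2$, has a nontrivial symmetry, then after a rescaling of $v$ it is a symmetry of one of the equations
\begin{align}
v_t&=v_{xxx}+vv_x,\label{KdV}\\
v_t&=v_{xxxxx}+5vv_{xxx}+5v_xv_{xx}+5v^2v_x,\label{SK}\\
v_t&=v_{xxxxx}+10vv_{xxx}+25v_xv_{xx}+20v^2v_x.\label{KK}
\end{align}
These are the KdV, Sawada-Kotera and Kaup-Kupershmidt equations.

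\head{Theorem 3} Let $0\le m<n$ with $s=m+n$ odd. The equation $v_t=\bar K_{mn}$ has a nontrivial symmetry if and only if $m=0$ or $(m,n)=(1,2)$.

\head{Proof} The $\bar K_{0n}$ are the KdV flows, and $\bar K_{12}$ is a rescaled KdV equation by (\ref{w3}). In the other cases we relabel the indices so that $m\ge2$ is even and $n$ is odd, with $s\ge5$. Put $\xi_l=2p_l$, $p_{12}=p_1+p_2$ and $D_n=p_{12}^n-p_1^n-p_2^n$. The linear symbol of $\bar K_{mn}$ is $2p^s$. We compute its quadratic symbol $\bar a$ from (\ref{Kbar}).

For odd $n$, the flow $\pa_x\rho_n$ has linear symbol $2p^n$ and commutes with $\frac14v_{xxx}+3vv_x$. By (\ref{S2}), $\rho_n$ has the symbols $p^{n-1}$ and $D_n/(p_1p_2p_{12})$. The first term of (\ref{Kbar}) is the derivative of $\rho_{m+1}$ along this flow. Its quadratic symbol is therefore
$$
\frac{2p_{12}^mD_n}{p_1p_2}+\frac{2(p_1^n+p_2^n)D_{m+1}}{p_1p_2p_{12}} .
$$
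For the second term, note that $L^m=(\pa^2+2v)^{m/2}$. So the part of the differential operator $[B_n,L^m]$ that is linear in $e_1$ is
$$
2p_1^n\,e_1\,\frac{(\pa+2p_1)^m-\pa^m}{2p_1(\pa+p_1)} .
$$
The part of $L_-$ that is linear in $e_2$ is $e_2(\pa+p_2)^{-1}$. Taking the residue of the product amounts to setting $\pa=p_2$ in the last display. Altogether,
\begin{align*}
\tfrac12p_1p_2p_{12}\,\bar a={}&p_{12}^{s+1}-(p_1^{m+1}+p_2^{m+1})(p_1^n+p_2^n)\\
&+p_1^np_2\big((2p_1+p_2)^m-p_2^m\big)+p_2^np_1\big((p_1+2p_2)^m-p_1^m\big).
\end{align*}
At $p_1=1$ this gives $\frac12p_{12}\bar a=a_0+a_1p_2+O(p_2^2)$, with
$$
a_0=s+1+2^m-\delta_{n1},\qquad a_1=\binom{s+1}2+m2^{m-1}+2m\,\delta_{n1}.
$$
The number $I=2a_1/a_0-s$ is unchanged by rescalings of $v$ and $t$. It equals
\begin{equation}\label{I}
I=-\frac{n\,2^m}{m+n+1+2^m}\quad(n\ge3),\qquad I=\frac{5m+1-2^m}{m+1+2^m}\quad(n=1).
\end{equation}

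If there is a nontrivial symmetry, the Sanders-Wang theorem and (\ref{S2}) show that $\bar a$ is proportional to
$$
\frac{D_s}{D_5}\,\big(p_1^3+p_2^3+\nu p_1p_2p_{12}\big),
$$
where $\nu=2,1,\frac52$ for (\ref{KdV}), (\ref{SK}), (\ref{KK}), respectively. Expanding in $p_2$ gives $I=2\nu-3\in\{1,-1,2\}$. For $n\ge3$, however, $(n-1)2^m\ge2m(n-1)>m+n+1$, so (\ref{I}) gives $I<-1$. For $n=1$ we have $m\ge4$ and $2^m>2m$, so $-1<I<1$. Both conclusions are incompatible with $I\in\{1,-1,2\}$. \EN

Linear combinations behave differently after the reduction. The equations $16\bar K_{05}$, $-16\bar K_{14}$ and $16\bar K_{23}$ have the form $v_{xxxxx}+C_1vv_{xxx}+C_2v_xv_{xx}+C_3v^2v_x$, with \cite{CW}
$$
(C_1,C_2,C_3)=(20,40,120),\quad(84,136,312),\quad(40,36,336).
$$
Their affine combinations fill the plane $17C_3+78C_2-168C_1=1800$. This plane contains $(5c,5c,5c^2)$ when $17c^2-90c=360$, and $(10c,25c,20c^2)$ when $34c^2+27c=180$. Hence, up to a real rescaling of $v$, the $W_{1+\infty}$ 3-algebra also produces the Sawada-Kotera and Kaup-Kupershmidt equations. By Theorem 2, the (2+1)-dimensional equations from which they descend have no nontrivial symmetry.

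%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An application to Lax triples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The generalized Lax equation of \cite{Triple} replaces $[B_n,L]$ by the negative part of $[B_m,B_n,L]$. Its first component is $v_t=\tilde K_{mn}$, where
\begin{equation}\label{Kt}
\tilde K_{mn}=\Res[B_m,B_n,L]=K_{mn}+2\Res\big([B_m,B_n]L+L[B_m,B_n]\big).
\end{equation}
The higher fields are again eliminated by (\ref{rec}). Two members of the KP hierarchy were recovered in \cite{Triple} from triples with $m\geq1$. We show that no further triple gives an integrable equation. Symmetries are understood as in section 4.

\head{Theorem 4} Let $0\le m<n$. The equation $v_t=\tilde K_{mn}$ has a nontrivial symmetry if and only if $m=0$ or $(m,n)\in\{(1,2),(1,3)\}$.

\head{Proof} We have $\tilde K_{0n}=K_{0n}$. For $(1,2)$ and $(1,3)$, the last term of (\ref{Kt}) is $8vv_x$ and $6(v\pa_x^{-1}v_y)_x$, respectively. By (\ref{w3}) and (\ref{w4}), $3\tilde K_{12}=K_{03}^\gamma$ and $2\tilde K_{13}=K_{04}^\gamma$ with $\gamma=(\sqrt{-1},1,1)$. This proves sufficiency.

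For the converse, note that the added term in (\ref{Kt}) has no linear part. In (\ref{lev1}) it changes the coefficient of the second term from $-1$ to $3$. So the symbols of $\tilde K_{mn}$ are given by Lemma 2, with $\beta$ replaced by
$$
\tilde\beta=\frac{\chi_p-\chi_q}{(p-q)^2}+\frac{\chi_{pq}}{p-q}.
$$
Here $s=m+n\ge5$, $\phi=(n-m)\mu^{s-1}$ and $\chi=p^nq^m-p^mq^n-\frac{n-m}s(p^s-q^s)$. If $m\ge2$, then $\tilde\beta(1,0)=m-n\ne0$, and Case 1 of Theorem 2 applies without change.

Let $m=1$ and $n\ge4$. Then $\chi_{pq}=n(p^{n-1}-q^{n-1})$ and $\chi_p-\chi_q=-(p-q)\chi_{pq}$, so $\tilde\beta=0$. Suppose that a nontrivial symmetry exists, normalized by (\ref{norm}). The first paragraph of Case 1 still gives $r=1$. Write
$$
\omega=\xi\sum_{k\ge0}w_k(\mu)\xi^k,\qquad \Omega=\xi\sum_{k\ge0}W_k(\mu)\xi^k .
$$
By (\ref{norm}), $w_0''$ and $W_0''$ are linearly independent. From $\omega=p^{n+1}-q^{n+1}-\xi(p^n+q^n)$ we get $w_{2k+1}=0$ and
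\begin{equation}\label{wk}
w_{2k}=\frac{n-1-4k}{4^k(2k+1)!}\,\pa_\mu^{2k}\mu^n .
\end{equation}

In (\ref{S2}) put $\mu_1=\mu+h$ and $(\xi_2,\mu_2)=(\xi,\mu)$, divide by $\xi_1$, and let $\xi_1\to0$. The result is $bR_w=aR_W$, where
$$
R_W=\sum_{l\ge2}W_0^{(l)}\frac{h^l}{l!}-\sum_{k\ge1}\big((k+1)W_k+hW_k'\big)\xi^k
$$
and $R_w$ is defined in the same way. In this limit $a=\xi\,(\phi[\mu+h,\mu,\mu]+O(\xi))$, which is $\xi$ times a unit of $\mathbb C(\mu)[[h,\xi]]$. Since $\xi$ does not divide $R_w$, it follows that $R_w$ divides $R_W$ in this ring. By the Weierstrass preparation theorem, $R_w$ is a unit times
$$
Q=h^2-\sigma h-\theta,\qquad \sigma=\sigma_1\xi^2+\sigma_2\xi^4+\cdots,\quad \theta=\theta_1\xi^2+\theta_2\xi^4+\cdots,
$$
with $\sigma_l,\theta_l\in\mathbb C(\mu)$. So the remainders of both $R_w$ and $R_W$ modulo $Q$ vanish.

At order $\xi^2$, the remainder of $R_w$ gives $6w_2=\theta_1w_0''$ and $6w_2'=3\sigma_1w_0''+\theta_1w_0'''$. By (\ref{wk}), $\theta_1=\frac{n-5}{4(n-1)}$ and $\sigma_1=0$. Modulo $Q$ and $\xi^6$ we then have $h^3\equiv\theta h$, $h^4\equiv\theta^2$, $h^5\equiv\theta^2h$ and $h^6\equiv0$. At order $\xi^4$, the remainder of $R_W$ gives
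\begin{equation}\label{W4}
5W_4=\tfrac12\theta_2W_0''+\tfrac1{24}\theta_1^2W_0^{(4)},\qquad
W_4'=\tfrac12\sigma_2W_0''+\tfrac16\theta_2W_0'''+\tfrac1{120}\theta_1^2W_0^{(5)} .
\end{equation}
Eliminating $W_4$, we find $2\theta_2W_0'''=(3\theta_2'-15\sigma_2)W_0''$. The same relations hold for $w$. A first order linear equation cannot have the two independent solutions $w_0''$ and $W_0''$, so $\theta_2=0$. Then (\ref{W4}) gives $120w_4=\theta_1^2w_0^{(4)}$. Since $n\ge4$, (\ref{wk}) turns this into $(n-1)(n-9)=(n-5)^2$, which is false. \EN

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Writing the $W_{1+\infty}$ 3-bracket as a trace allowed us to handle all Hamiltonian pairs together. Every pair with $m+n$ odd degenerates to the dispersionless KdV hierarchy, as conjectured in \cite{CW}. This equivalence of pairs is lost once the dispersion is restored: among the pairs with $m\geq1$, only $(H_1,H_2)$ remains integrable. In 2+1 dimensions, linear combinations yield nothing beyond the KP hierarchy and the flows with $m+n\le3$. The obstruction always appears in the quadratic or cubic terms, so it also excludes symmetries given by formal series.

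Our criterion of integrability is the existence of a symmetry that is quasi-local and has no explicit dependence on $x$, $y$ or $t$. We make no claim about wider classes of nonlocal symmetries, or about the Painlev\'e property in general weight. Two further questions remain open. One is to classify the integrable linear combinations of the reduced flows $\bar K_{mn}$ for $m+n\ge7$. The other is to carry out the same analysis for the $W_{1+\infty}$ $n$-algebra of \cite{Zhang}.

\begin{thebibliography}{99}

\bibitem{Gervais} J.L. Gervais, Phys. Lett. B 160 (1985) 277.

\bibitem{Yu} F. Yu and Y.S. Wu, Phys. Lett. B 263 (1991) 220.

\bibitem{Yamagishi} K. Yamagishi, Phys. Lett. B 259 (1991) 436.

\bibitem{Nambu} Y. Nambu, Generalized Hamiltonian dynamics, Phys. Rev. D 7 (1973) 2405.

\bibitem{Takhtajan} L. Takhtajan, On foundation of the generalized Nambu mechanics, Commun. Math. Phys. 160 (1994) 295.

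\bibitem{BL} J. Bagger and N. Lambert, Modeling multiple M2's, Phys. Rev. D 75 (2007) 045020.

\bibitem{Gustavsson} A. Gustavsson, Algebraic structures on parallel M2-branes, Nucl. Phys. B 811 (2009) 66.

\bibitem{CFZ} T.L. Curtright, D.B. Fairlie and C.K. Zachos, Ternary Virasoro-Witt algebra, Phys. Lett. B 666 (2008) 386.

\bibitem{CKJ} S. Chakrabortty, A. Kumar and S. Jain, $w_\infty$ 3-algebra, JHEP 09 (2008) 091.

\bibitem{Chen2012} M.R. Chen, S.K. Wang, K. Wu and W.Z. Zhao, Infinite-dimensional 3-algebra and integrable system, arXiv:1201.0417.

\bibitem{CW} M.R. Chen, S.K. Wang, X.L. Wang, K. Wu and W.Z. Zhao, On $W_{1+\infty}$ 3-algebra and integrable system, arXiv:1309.4627.

\bibitem{Zhang} C.H. Zhang, L. Ding, Z.W. Yan, K. Wu and W.Z. Zhao, On $W_{1+\infty}$ $n$-algebra, arXiv:1606.07570.

\bibitem{Triple} X.L. Wang, L. Yu, Y.X. Yang and M.R. Chen, On generalized Lax equation of the Lax triple of KP hierarchy, J. Nonlinear Math. Phys. 22 (2015) 194.

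\bibitem{GM} K. Gubarev and E.T. Musaev, Integrability structures in string theory, arXiv:2301.06486.

\bibitem{SW} J.A. Sanders and J.P. Wang, On the integrability of homogeneous scalar evolution equations, J. Differential Equations 147 (1998) 410.

\bibitem{MNW} A.V. Mikhailov, V.S. Novikov and J.P. Wang, Symbolic representation and classification of integrable systems, in: Algebraic Theory of Differential Equations, LMS Lecture Notes 357, Cambridge University Press, 2009, p. 156, arXiv:0712.1972.

\bibitem{MY} A.V. Mikhailov and R.I. Yamilov, Towards classification of (2+1)-dimensional integrable equations. Integrability conditions I, J. Phys. A 31 (1998) 6707.

\bibitem{Wang} J.P. Wang, On the structure of (2+1)-dimensional commutative and noncommutative integrable equations, J. Math. Phys. 47 (2006) 113508, arXiv:nlin/0606036.

\bibitem{ZS1} V.E. Zakharov and E.I. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica D 1 (1980) 192.

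\bibitem{ZS2} V.E. Zakharov and E.I. Schulman, On additional motion invariants of classical Hamiltonian wave systems, Physica D 29 (1988) 283.

\end{thebibliography}

\end{document}
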